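\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of consistency for surface diffusion]{A short proof of consistency for the surface diffusion flat flow in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cicalese, Fusco, Julin and Kubin proved that the minimizing movements scheme of Cahn and Taylor, started from a $C^5$ set in $\R^3$, converges to the classical solution of the surface diffusion equation. We give a short proof that does not use the regularity theory for almost minimizers of the perimeter. It also shows that the discrete flow is unique and that its $L^1$ error is at most of order $\sqrt h$.
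\end{abstract}

\maketitle

\section{Introduction}

A family of sets $E_t\subset\R^3$ moves by surface diffusion if
\begin{equation}\label{eq:SD}
V_t=\Delta_{\pa E_t}H_{E_t}\qquad\text{on }\pa E_t .
\end{equation}
Here $V_t$ is the outward normal velocity and $H_{E_t}$ is the sum of the principal curvatures, positive for balls. This law goes back to Mullins' theory of thermal grooving \cite{Mu}. By a \emph{classical solution} on $[0,T_0)$ we mean a family of bounded open sets whose boundaries depend continuously on $t\in[0,T_0)$ in the $C^2$ topology, and which for $t>0$ is smooth in space and time and satisfies \eqref{eq:SD}. By a theorem of Escher, Mayer and Simonett \cite[Theorem 1.1]{EMS}, every bounded set of class $C^{2,\beta}$ is the initial datum of such a solution for some $T_0>0$.

Formally, \eqref{eq:SD} is the $H^{-1}$ gradient flow of the perimeter $P$. Cahn and Taylor \cite{CaTa} used this to propose a time discretization, modelled on the scheme of \cite{ATW,LS} for mean curvature flow. Its dissipation is
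\[
d_{H^{-1}}(F;E)=\sup_{\|\nabla_{\pa E}f\|_{L^2(\pa E)}\le1}\int_{\R^3}f(\pi_{\pa E}(x))\,(\chi_F-\chi_E)(x)\,dx,
\]
where $\pi_{\pa E}$ is the nearest point projection. As in \cite{CFJK}, competitors are confined to the $\delta$-neighborhood $\Nb_\delta(\pa E)$ of $\pa E$, so that one step of length $h$ consists in solving
\begin{equation}\label{eq:step}
\min\Big\{P(F)+\frac{d_{H^{-1}}(F;E)^2}{2h}\ :\ F\sd E\subset\overline{\Nb_\delta(\pa E)}\Big\}.
\end{equation}
(Using the open neighborhood changes nothing below.) Let $E^{h,\delta}_0=E_0$, let $E^{h,\delta}_{k+1}$ solve \eqref{eq:step} with $E=E_k^{h,\delta}$, and put $E^{h,\delta}(t)=E_k^{h,\delta}$ for $t\in[kh,(k+1)h)$. A \emph{constrained flat flow} $E^\delta(t)$ is a cluster point of $E^{h,\delta}(t)$ as $h\to0$.

We give a new proof of the following two theorems of Cicalese, Fusco, Julin and Kubin \cite[Theorems 1.1 and 1.2]{CFJK}.

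\begin{theorem}\label{thm:short}
Let $E_0\subset\R^3$ be bounded and of class $C^5$. There are $\delta_0,\sigma_0,C_0>0$ such that, if $\delta<\delta_0$ and $h\le h_0(\delta)$, then for all $t\in[0,\sigma_0]$
\[
\pa E^{h,\delta}(t)=\{x+u^{h,\delta}(x,t)\nu_{E_0}(x):x\in\pa E_0\},\qquad\|u^{h,\delta}(\cdot,t)\|_{H^4(\pa E_0)}\le C_0 .
\]
For every $\alpha\in(0,1)$, as $h\to0$, the functions $u^{h,\delta}$ converge in $L^\infty(0,\sigma_0;C^{2,\alpha}(\pa E_0))$ to the height function of the unique classical solution of \eqref{eq:SD} with initial datum $E_0$.
\end{theorem}

\begin{theorem}\label{thm:long}
Let $E_0$ be as above, let $(E_t)$ be a classical solution on $[0,T_0)$ with initial datum $E_0$, and let $T<T_0$. There is $\delta(T)>0$ such that, for every $\delta<\delta(T)$ and $\alpha\in(0,1)$, we have $E^{h,\delta}(t)\to E_t$ in $C^{2,\alpha}$ as $h\to0$, uniformly for $t\in[0,T]$. In particular $E^\delta(t)=E_t$ on $[0,T]$.
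\end{theorem}

Uniform convergence in $C^{2,\alpha}$ means that, for each $\tau\in[0,T]$, the height functions over $\pa E_\tau$ converge in $C^{2,\alpha}(\pa E_\tau)$ uniformly for $t$ near $\tau$. Our proof gives two further facts. For small $h$ the sets $E^{h,\delta}(t)$, $t\le T$, are uniquely determined, and
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}|E^{h,\delta}(t)\sd E_t|\le C\sqrt h .
\end{equation}

Consistency for volume preserving mean curvature flow was obtained earlier by Julin and Niinikoski \cite{JN}. Kubin \cite{Ku} extended the method of \cite{CFJK} to planar anisotropic surface diffusion with elasticity, and Fusco, Julin and Morini \cite{FJM} recently treated the three-dimensional Mullins--Sekerka flow. The proofs in \cite{CFJK,Ku,FJM} begin with an arbitrary minimizer and show that it is regular. They then derive short time estimates and restart the scheme repeatedly to reach the time $T$.

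\subsection{Overview of the proof}
We work in the opposite direction. We solve the Euler--Lagrange equation of \eqref{eq:step} by a contraction argument, and then show that the solution is the only minimizer. The second step rests on Proposition \ref{prop:geo}, which says that the perimeter is semiconvex with respect to the $H^{-1}$ norm at a regular graph, even against competitors that are not graphs. This is the main new ingredient. It is proved with a calibration built from the $H^{-1}$ potential of the competitor, and it removes the need for any regularity theory for minimizers.

Next we show that $\int|\Delta H|^2$ grows by at most $C_1h$ in one step, where $C_1$ depends \emph{only on the radius in the uniform ball condition} (Proposition \ref{prop:energy}). A Gronwall estimate keeps the discrete flow close to the classical one, and this preserves that radius. One induction then covers all of $[0,T]$. We need no estimates above $H^4$, no passage to the limit in the equation, and no restarting.

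Several ideas are borrowed. The function $\xi_F$ below and the choice of the $L^2$ norm of the discrete velocity as the basic quantity come from \cite{CFJK}. A calibration that is independent of the competitor gives a first order inequality for the bulk $H^{-1}$ norm in \cite[Lemma 3.1]{FJM}, and that paper also uses an energy that grows by $O(h)$ per step. Counting boundary points on fibres is familiar from Steiner symmetrization \cite{CCF}. Interpolation under a curvature bound is standard for smooth fourth order flows \cite{KS}. Our error functional is the bulk error of the relative entropy method \cite{FHLS}, a method applied to surface diffusion in \cite{KL}. Apart from \cite{EMS}, we quote only textbook results.

\section{Preliminaries}

\subsection{Notation}
Sets that differ by a null set are identified. For a bounded open set $E$ of class $C^2$ we write $\Sigma=\pa E$. We denote by $\nu$ the outer normal and by $B=\nabla\nu$ the second fundamental form, a symmetric $3\times3$ matrix with $B\nu=0$. The mean and Gauss curvatures are $H$ and $\kappa$. On a surface, $\nabla$, $\dv$ and $\Delta$ are the tangential operators, integrals are taken with respect to $\Ha^2$, and $\|\cdot\|$ is the $L^2$ norm.

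For $r\in(0,1]$, let $\A_r$ be the family of open sets of class $C^2$ that lie in the ball of radius $1/r$ about the origin and have interior and exterior touching balls of radius $r$ at every boundary point. A set is \emph{$H^4$-regular} if its boundary is locally the graph of an $H^4$ function. Recall that $H^4\subset C^{2,\alpha}$ compactly in two dimensions, for every $\alpha<1$. We put
\[
\W(E)=\int_{\pa E}|\Delta H_E|^2,\qquad \A_{r,K}=\{E\in\A_r: E\text{ is $H^4$-regular and }\W(E)\le K\}.
\]
\emph{Constants $c,C$ depend only on $r$. Constants $C_K$ may depend also on $K$.}

If $E\in\A_r$, then $(x,s)\mapsto x+s\nu(x)$ is a $C^1$ diffeomorphism of $\Sigma\times(-r,r)$ onto $\Nb_r(\Sigma)$, with Jacobian
\[
J(x,s)=\det(I+sB(x))=1+Hs+\kappa s^2 .
\]
We usually omit the variable $x$. For $\psi\in C^1(\Sigma)$ with $|\psi|<r$, the set $E[\psi]$ is given by $s<\psi(x)$ in $\Nb_r(\Sigma)$ and agrees with $E$ elsewhere.

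\subsection{Preliminary results}
The boundary of $E\in\A_r$ is covered by at most $C$ graph charts of size $c$, whose defining functions are bounded in $C^2$ by $C$. Hence the Sobolev, Poincar\'e, Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities hold on $\Sigma$ with constants depending only on $r$. We use the norms $\|f\|_{H^j}=\|(1-\Delta)^{j/2}f\|$. For $j\le2$ they are equivalent to the norms in charts, up to a factor $C$. In particular
\begin{gather}
\|f\|_{L^\infty}\le C\|f\|_{W^{1,4}}\le C\|f\|^{1/4}\|f\|_{H^2}^{3/4},\qquad
\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{H^2},\label{eq:GN}\\
\|\nabla f\|_{L^\infty}\le C\|\Delta f\|_{L^4}.\label{eq:CZ}
\end{gather}

\begin{lemma}\label{lem:elliptic}
Let $U'\Subset U\subset\R^2$ be discs. Let $f\in H^3(U)$ with $\|f\|_{W^{2,8}(U)}\le M$, and suppose that the mean curvature $H$ of its graph is in $H^2(U)$. Then, with $C'=C'(M,U,U')$,
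\[
\|f\|_{W^{3,4}(U')}\le C'(1+\|H\|_{W^{1,4}(U)}),\qquad\|f\|_{H^4(U')}\le C'(1+\|H\|_{H^2(U)}).
\]
\end{lemma}

\begin{proof}
We have $-a^{ij}(\nabla f)\pa_{ij}f=H$, with uniformly elliptic and H\"older continuous coefficients. Differentiating once gives an equation for $\pa f$ with right-hand side $\pa H+O(|\nabla^2f|^2)\in L^4$. Differentiating again gives one for $\pa^2f$ with right-hand side $\pa^2H+O(|\nabla^2f||\nabla^3f|+|\nabla^2f|^3)\in L^2$. Apply the interior $L^p$ theory \cite[Chapter 9]{GT} to each in turn.
\end{proof}

Thus, for $E\in\A_{r,K}$, the charts are bounded in $H^4$ by $C_K$, the norm $\|\cdot\|_{H^3}$ is equivalent to the norm in charts up to a factor $C_K$, and
\begin{equation}\label{eq:B}
\|B\|_{H^2}\le C_K,\qquad\|B\|_{W^{1,4}}\le C(1+\|H\|_{W^{1,4}}).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(E_t)_{t\in[0,T']}$ be a family in $\A_{2r}$ that is continuous in $C^2$. Given $r',K,\eps_0>0$, there is $\eps>0$ with the following property. If $F\in\A_{r',K}$ and $|F\sd E_t|\le\eps$ for some $t$, then $F\in\A_r$ and $F=E_t[u]$ with $\|u\|_{C^1}\le\eps_0$.
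\end{lemma}

\begin{proof}
Suppose the conclusion fails for $F_j\in\A_{r',K}$ and $t_j\to t$ with $|F_j\sd E_{t_j}|\to0$. By the $H^4$ bound on the charts, a subsequence of $F_j$ converges in $C^2$, and the limit must be $E_t$. So for large $j$ the set $F_j$ lies in the ball of radius $1/r$, and $F_j=E_{t_j}[u_j]$ with $\|u_j\|_{C^1}\to0$.

The ball condition with radius $r$ for a set $F$ is equivalent to
\[
\sup_{x\ne y\in\pa F}\frac{|\nu_F(x)\cdot(y-x)|}{|y-x|^2}\le\frac1{2r}.
\]
This supremum is upper semicontinuous under $C^2$ convergence, by Taylor's formula near the diagonal and by uniform convergence away from it. It is at most $1/(4r)$ for $E_t$. Hence $F_j\in\A_r$ for large $j$, a contradiction.
\end{proof}

\subsection{Useful formulas}
Let $E\in\A_r$. If $\eta\in L^2(\Sigma)$ has zero mean on each component of $\Sigma$, put $\|\eta\|_{-1}=\|\nabla\varphi\|$, where $-\Delta\varphi=\eta$. Otherwise put $\|\eta\|_{-1}=\infty$. When $F\sd E\subset\Nb_r(\Sigma)$, integration along the normal fibres gives
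\begin{equation}\label{eq:xi}
d_{H^{-1}}(F;E)=\|\xi_F\|_{-1},\qquad\xi_F(x):=\int_{-r}^r(\chi_F-\chi_E)(x+s\nu(x))\,J(x,s)\,ds .
\end{equation}
For a graph, $\xi_{E[\psi]}=\psi+q(\psi)$ with $q(\psi):=\frac12H\psi^2+\frac13\kappa\psi^3$. The map $x\mapsto x+\psi\nu$ pulls back the metric of $\pa E[\psi]$ to $g+\gamma$, where $g$ is the metric of $\Sigma$ and
\begin{equation}\label{eq:metric}
\gamma=2\psi B+\psi^2B^2+\nabla\psi\otimes\nabla\psi .
\end{equation}

We shall write the area of a graph in dual form. For $z\in T_x\Sigma$ let
\[
L(x,s,z)=\sqrt{J(x,s)^2-|(I+sB(x))z|^2}.
\]
Fix $c_0=c_0(r)\in(0,r/2)$ so small that, for $|s|,|z|\le c_0$, both $J$ and $L$ take values in $[\frac34,\frac54]$. In this range their derivatives in $(s,z)$ up to second order are bounded by $C$.

Let $\psi$ be small in $C^1$ and put $p=(I+\psi B)^{-1}\nabla\psi$. The area element of $\pa E[\psi]$ is $J(\psi)\sqrt{1+|p|^2}$. The tangent field
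\[
z_\psi:=\frac{J(\psi)\,(I+\psi B)^{-1}p}{\sqrt{1+|p|^2}}
\]
satisfies $L(\psi,z_\psi)=J(\psi)/\sqrt{1+|p|^2}$, and therefore
\begin{equation}\label{eq:dual}
\pa_zL(\psi,z_\psi)=-\nabla\psi,\qquad P(E[\psi])=\int_\Sigma\big(L(\psi,z_\psi)+z_\psi\cdot\nabla\psi\big).
\end{equation}
Now let $E$ be $H^4$-regular and $\psi\in H^3(\Sigma)$. Denote by $H[\psi](x)$ the mean curvature of $E[\psi]$ at $x+\psi(x)\nu(x)$. The integrand in \eqref{eq:dual} is stationary in $z$ at $z_\psi$, so the first variation of the area yields
\begin{equation}\label{eq:H}
J(\psi)\,H[\psi]=\pa_sL(\psi,z_\psi)-\dv z_\psi .
\end{equation}

\begin{lemma}\label{lem:expand}
Let $E\in\A_{r,K}$, and let $\psi,\tilde\psi$ be small in $H^3(\Sigma)$, depending on $r$ and $K$. Then
\begin{equation}\label{eq:expand}
H[\psi]=H-\Delta\psi-|B|^2\psi+Q(\psi),\qquad\|Q(\psi)\|\le C_K\|\psi\|_{H^3}\|\psi\|_{H^2},
\end{equation}
and
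\begin{align*}
\|Q(\psi)-Q(\tilde\psi)\|_{H^1}&\le C_K(\|\psi\|_{H^3}+\|\tilde\psi\|_{H^3})\|\psi-\tilde\psi\|_{H^3},\\
\|q(\psi)-q(\tilde\psi)\|_{H^2}&\le C_K(\|\psi\|_{H^2}+\|\tilde\psi\|_{H^2})\|\psi-\tilde\psi\|_{H^2}.
\end{align*}
\end{lemma}

\begin{proof}
Since $H^2-2\kappa=|B|^2$, we can write
\[
z_\psi=\nabla\psi+Z_1,\qquad\frac{\pa_sL(\psi,z_\psi)}{J(\psi)}=H-|B|^2\psi+Z_2,\qquad\frac1{J(\psi)}=1+Z_3,
\]
where the $Z_i$ are smooth functions of $(B,\psi,\nabla\psi)$. At $(\psi,\nabla\psi)=0$ the functions $Z_1,Z_2$ vanish to second order and $Z_3$ to first order. By \eqref{eq:H},
\[
Q=Z_2-Z_3\Delta\psi-(1+Z_3)\dv Z_1 .
\]
In two dimensions the space $H^2$ is an algebra, is stable under composition with smooth functions, and multiplies $H^1$ into itself. Together with \eqref{eq:B}, this gives the two Lipschitz estimates. Finally, with $m=|\psi|+|\nabla\psi|$, we have $|Q|\le Cm\,(m+|\nabla^2\psi|+m|\nabla B|)$. The bound on $\|Q\|$ follows from $\|m\|_{L^\infty}\le C_K\|\psi\|_{H^3}$, $\|m\|_{L^4}\le C\|\psi\|_{H^2}$ and $\|\nabla B\|_{L^4}\le C_K$.
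\end{proof}

\section{Geometric estimate}

The case $\psi=0$ of the next result already implies the inequality $P(E)\le P(F)+\Lambda\, d_{H^{-1}}(F;E)$ of \cite[Proposition 3.1]{CFJK}.

\begin{proposition}\label{prop:geo}
There is $\delta_1=\delta_1(r)>0$ such that the following holds for $\delta\le\delta_1$. Let $E\in\A_r$ be $H^4$-regular. Let $\psi\in H^3(\Sigma)$, $G=E[\psi]$ and $w=H[\psi]$, and suppose that
\[
\|\psi\|_{C^1}\le\delta,\qquad\|w-H\|_{L^\infty}\le1 .
\]
Then every set of finite perimeter $F\ne G$ with $F\sd E\subset\overline{\Nb_\delta(\Sigma)}$ satisfies
\[
P(F)>P(G)+\int_\Sigma w\,(\xi_F-\xi_G)-C\|\xi_F-\xi_G\|_{-1}^2 .
\]
\end{proposition}

\begin{proof}
We take $\delta_1\le c_0/2$. Let $\pa^*F$ be the essential boundary of $F$, and put
\[
S_x=\{s\in(-r,r):x+s\nu(x)\in\pa^*F\},\qquad\zeta(x)=\int_{-\delta}^{\delta}(\chi_F-\chi_E)(x+s\nu(x))\,ds\in[-\delta,\delta].
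\]
We apply Vol'pert's slicing theorem \cite[Theorem 3.108]{AFP} in the coordinates $(x,s)$. It says that for a.e.\ $x$ the set $S_x$ is finite, and $s\mapsto\chi_F(x+s\nu(x))$ agrees a.e.\ with a step function that jumps exactly on $S_x$. This function equals $1$ for $s<-\delta$ and $0$ for $s>\delta$. Hence either $S_x=\{\zeta(x)\}$, or $S_x$ consists of at least three points of $[-\delta,\delta]$. Let $\Sigma_*$ be the set of those $x$ for which the second alternative holds.

\smallskip
\emph{Step 1.} We claim that every tangent field $z\in W^{1,4}(\Sigma)$ with $|z|\le c_0$ satisfies
\begin{equation}\label{eq:lower}
P(F)\ge\int_\Sigma\big(L(\zeta,z)-\zeta\dv z\big)+\Ha^2(\Sigma_*).
\end{equation}
Define a continuous $W^{1,4}$ field on $\Nb_{c_0}(\Sigma)$ by
\[
Y(x+s\nu(x))=-\frac{(I+sB(x))z(x)}{J(x,s)} .
\]
For a test function $\theta$, set $\theta_s(x)=\theta(x+s\nu(x))$. Then
\[
\int_{\R^3}Y\cdot D\theta=-\int\!\!\int_\Sigma z\cdot\nabla\theta_s\,ds=\int\!\!\int_\Sigma\theta_s\dv z\,ds,
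\]
so that $\dv_{\R^3}Y=-(\dv z)/J$. Since $Y\cdot\nu=0$, the Gauss--Green formula for $F$ and $E$ gives
\[
\int_{\pa^*F}Y\cdot\nu_F=\int_{\R^3}(\chi_F-\chi_E)\dv_{\R^3}Y=-\int_\Sigma\zeta\dv z .
\]
Extend $\nu$ constantly along the fibres. As $Y\perp\nu$ and $1-|Y|^2=L^2/J^2$, the Cauchy--Schwarz inequality gives
\[
1\ge Y\cdot\nu_F+\frac LJ\,|\nu\cdot\nu_F|\qquad\text{on }\pa^*F .
\]
The factor $|\nu\cdot\nu_F|/J$ is the tangential Jacobian of $\pi_\Sigma$ on $\pa^*F$. By the area formula,
\[
P(F)\ge-\int_\Sigma\zeta\dv z+\int_\Sigma\sum_{s\in S_x}L(x,s,z(x)).
\]
Outside $\Sigma_*$ the sum equals $L(\zeta,z)$. On $\Sigma_*$ it is at least $\frac94\ge L(\zeta,z)+1$. This proves \eqref{eq:lower}.

\smallskip
\emph{Step 2.} Put $\sigma=\zeta-\psi$ and $\eta=\xi_F-\xi_G$, so that $|\sigma|+|\eta|\le C\delta$. We may assume $\|\eta\|_{-1}<\infty$ and solve $-\Delta\varphi=\eta$. For a constant $M=M(r)\ge1$ to be fixed below, we use \eqref{eq:lower} with
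\[
z=z_\psi+y,\qquad y=M\nabla\varphi .
\]
By \eqref{eq:CZ} we have $|z_\psi|+|y|\le CM\delta$, which is at most $c_0$ if $\delta_1$ is small. Taylor's formula and \eqref{eq:dual} give
\[
L(\zeta,z)\ge L(\psi,z_\psi)+\sigma\,\pa_sL(\psi,z_\psi)-\nabla\psi\cdot y-C(\sigma^2+|y|^2).
\]
We insert this in \eqref{eq:lower}, subtract the expression \eqref{eq:dual} for $P(G)$, and integrate by parts. Using \eqref{eq:H} and $-\dv y=M\eta$, we find
\[
P(F)-P(G)\ge\int_\Sigma\big(J(\psi)\,w\sigma+M\sigma\eta-C\sigma^2\big)+\Ha^2(\Sigma_*)-CM^2\|\eta\|_{-1}^2,
\]
where $C$ does not depend on $M$.

Outside $\Sigma_*$ we have $\eta=\int_\psi^\zeta J\,ds$, hence $\sigma\eta\ge\frac34\sigma^2$ and $|\eta-J(\psi)\sigma|\le C\sigma^2$. Since $|w|\le C$, we can fix $M=M(r)$ so large that the integrand is at least $w\eta+\sigma^2$ there. On $\Sigma_*$ the integrand is at least $w\eta+\sigma^2-CM\delta$, and we choose $\delta_1$ so that $CM\delta_1\le\frac12$. Therefore
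\[
P(F)-P(G)\ge\int_\Sigma w\eta-CM^2\|\eta\|_{-1}^2+\|\sigma\|^2+\tfrac12\Ha^2(\Sigma_*).
\]
The last two terms both vanish only if $F=G$.
\end{proof}

\section{Regularity estimates for the flow}

In this section $E\in\A_{r,K}$ and $\delta\le\delta_1(r)$. We always assume $h\le h_0$, where $h_0=h_0(r,K,\delta)\le1$ will be decreased finitely many times.

\subsection{The minimizer}

\begin{lemma}\label{lem:EL}
There is $\psi\in H^3(\Sigma)$ such that $w:=H[\psi]$ and $v:=(\psi+q(\psi))/h$ belong to $H^2(\Sigma)$ and
\begin{equation}\label{eq:EL}
v=\Delta w .
\end{equation}
Moreover,
\begin{gather}
\|\psi\|_{H^3}\le C_Kh^{1/4},\qquad\|\psi\|\le2h\|v\|,\qquad\|\psi\|_{H^2}\le2h\|v\|_{H^2},\label{eq:psi}\\
\|v\|^2+h\|\Delta v\|^2\le\W(E)+Ch\|v\|^2\le C_K,\label{eq:v}\\
\|w-H\|\le C_Kh^{1/2},\qquad\|w-H\|_{L^\infty}+\|w-H\|_{W^{1,4}}\le1 .\label{eq:w}
\end{gather}
\end{lemma}

\begin{proof}
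\emph{Existence.} Let $S=(1+h\Delta^2)^{-1}$. By \eqref{eq:expand}, the weak form of \eqref{eq:EL} is the fixed point equation
\[
\psi=\mathcal T(\psi):=h\Delta S\big(H-|B|^2\psi+Q(\psi)\big)-Sq(\psi).
\]
We use the norm $\|\psi\|_*=\|\psi\|_{H^3}+h^{-1/4}\|\psi\|_{H^2}$ on $H^3(\Sigma)$. Expand in eigenfunctions of $-\Delta$. For an eigenvalue $\lambda$, put $\mu=h^{1/2}\lambda$. Then $S$ and $-h\Delta S$ act as multiplication by $1/(1+\mu^2)$ and $h^{1/2}\mu/(1+\mu^2)$, and $(1+\lambda)^{1/2}\le h^{-1/4}(1+\mu)^{1/2}$. It follows that
\[
\|Sf\|_*\le Ch^{-1/4}\|f\|_{H^2},\qquad\|h\Delta Sf\|_*\le C\min\big\{h^{1/4}\|f\|_{H^2},\ \|f\|_{H^1}\big\}.
\]
Thus $\|\mathcal T(0)\|_*\le C_Kh^{1/4}$. On the ball $\|\psi\|_*\le h^{1/8}$, Lemma \ref{lem:expand} shows that the terms containing $|B|^2\psi$, $Q$ and $q$ have Lipschitz constants at most $C_Kh^{1/2}$, $C_Kh^{1/8}$ and $C_Kh^{3/8}$ respectively. So $\mathcal T$ is a contraction of this ball into itself, and its fixed point satisfies $\|\psi\|_*\le C_Kh^{1/4}$. Since $v\in H^2$, equation \eqref{eq:EL} shows that $w\in H^2$.

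\emph{Estimates.} We now have $\|\psi\|_{H^3}\le C_Kh^{1/4}$ and $\|\psi\|_{H^2}\le C_Kh^{1/2}$. Hence $|q(\psi)|\le\frac12|\psi|$ and $\|q(\psi)\|_{H^2}\le C_Kh^{1/2}\|\psi\|_{H^2}\le\frac12\|\psi\|_{H^2}$, which gives \eqref{eq:psi}. Substituting $\psi=hv-q(\psi)$ in the Laplacian in \eqref{eq:expand}, we get
\[
w-H=-h\Delta v+R,\qquad R=\Delta q(\psi)-|B|^2\psi+Q(\psi),
\]
where
\[
\|R\|\le C\|\psi\|+C_Kh^{1/4}\|\psi\|_{H^2}\le h\big(C\|v\|+\tfrac14\|\Delta v\|\big).
\]
Testing with $\Delta v$ gives
\[
\tfrac12\big(\|v\|^2-\W(E)\big)\le\int_\Sigma(v-\Delta H)\,v=\int_\Sigma(w-H)\Delta v\le-\tfrac h2\|\Delta v\|^2+Ch\|v\|^2,
\]
and \eqref{eq:v} follows. The first bound in \eqref{eq:w} comes from \eqref{eq:expand} and $\|\psi\|_{H^2}\le C_Kh^{1/2}$. Since $\|\Delta(w-H)\|\le C_K$, inequality \eqref{eq:GN} then gives $\|w-H\|_{W^{1,4}}\le C_Kh^{1/8}$, and this implies the second bound.
\end{proof}

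\begin{proposition}\label{prop:min}
The set $G=E[\psi]$ is the unique minimizer of \eqref{eq:step}.
\end{proposition}

\begin{proof}
We have $\|\psi\|_{C^1}\le C_Kh^{1/4}<\delta$. So $G$ is admissible, and by \eqref{eq:w} Proposition \ref{prop:geo} applies. Let $F\ne G$ be a competitor with finite energy and put $\eta=\xi_F-\xi_G$. Since $\xi_G=h\Delta w$,
\[
\frac{\|\xi_F\|_{-1}^2-\|\xi_G\|_{-1}^2}{2h}=-\int_\Sigma w\eta+\frac{\|\eta\|_{-1}^2}{2h}.
\]
By \eqref{eq:xi} and Proposition \ref{prop:geo}, the energy of $F$ exceeds that of $G$ by more than $(\frac1{2h}-C)\|\eta\|_{-1}^2\ge0$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
The minimizer $G$ is $H^4$-regular and belongs to $\A_{r'}$ for some $r'=r'(r,K)\le r$. Moreover, there is $C_1=C_1(r)$, independent of $K$, such that
\[
\W(G)\le\W(E)+C_1h .
\]
\end{proposition}

\begin{proof}
The map $x\mapsto x+\psi\nu$ is $C^1$-close to the identity and bounded in $H^3$ by $C_K$. So in each chart of $\Sigma$, slightly shrunk, $\pa G$ is the graph of a function bounded in $H^3$ by $C_K$. Its mean curvature is bounded in $H^2$ by $C_K$, because $\|w\|_{H^2}\le C_K$. By Lemma \ref{lem:elliptic} these functions are bounded in $H^4\subset C^2$, which proves the first assertion.

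We now estimate every quantity by a power of $\Lambda:=1+\|v\|_{H^2}$. By \eqref{eq:v} we have $\Lambda\le C_Kh^{-1/2}$, so $h\Lambda\le1$. By \eqref{eq:w} we have $|w|\le C$, and therefore
\[
\|v\|^2=\int_\Sigma w\,\Delta v\le C\Lambda .
\]
From this, \eqref{eq:GN}, \eqref{eq:B}, \eqref{eq:psi} and \eqref{eq:w} we obtain in turn
\[
\|w\|_{H^2}\le C\Lambda^{1/2},\quad\|w\|_{W^{1,4}}\le C\Lambda^{1/4},\quad\|B\|_{W^{1,4}}\le C\Lambda^{1/4},\quad\|\psi\|_{W^{1,4}}\le Ch\Lambda^{7/8}.
\]
The quadratic term in \eqref{eq:metric} has a spare power of $h$, which absorbs $C_K$:
\[
\|\nabla\psi\otimes\nabla\psi\|_{W^{1,4}}\le C\|\nabla\psi\|_{L^8}\|\nabla\psi\|_{W^{1,8}}\le C_K\|\psi\|_{H^2}\|\psi\|_{H^3}\le C_Kh^{5/4}\Lambda\le h\Lambda^{7/8}.
\]
Hence the change of metric satisfies $\|\gamma\|_{L^\infty}\le Ch\Lambda^{7/8}$ and $\|\nabla\gamma\|_{L^4}\le Ch\Lambda^{9/8}$.

Let $\Delta'$ be the Laplacian of $g+\gamma$. Then $\W(G)$ is the integral of $|\Delta'w|^2$ against the area element of $g+\gamma$, which is $1+O(|\gamma|)$ times that of $g$. Also,
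\[
\|\Delta'w-v\|\le C\big(\|\gamma\|_{L^\infty}\|w\|_{H^2}+\|\nabla\gamma\|_{L^4}\|\nabla w\|_{L^4}\big)\le Ch\Lambda^{11/8}.
\]
Using $\|v\|\le C\Lambda^{1/2}$, $h\Lambda\le1$ and then \eqref{eq:v}, we conclude that
\begin{align*}
\W(G)&\le(1+Ch\Lambda^{7/8})\big(\|v\|+Ch\Lambda^{11/8}\big)^2\le\|v\|^2+Ch\Lambda^{15/8}\\
&\le\W(E)+h\big(C\Lambda^{15/8}-\|\Delta v\|^2\big).
\end{align*}
Finally, $\Lambda\le1+C\Lambda^{1/2}+\|\Delta v\|$ gives $\Lambda\le C+2\|\Delta v\|$. Since $\frac{15}8<2$, the last bracket is bounded above by a constant depending only on $r$.
\end{proof}

\section{Proof of the main theorems}

Let $(E_t)$ be a classical solution on $[0,T_0)$ and fix $T<T'<T_0$. By continuity in $C^2$ there is $r\le\frac12$ such that $E_t\in\A_{2r}$ for all $t\in[0,T']$. Write $\Sigma_t$, $H_t$, $B_t$ and $\pi_t$ for the boundary, curvatures and projection of $E_t$, and $d_t$ for its signed distance function, negative inside.

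For $t>0$, the normal time derivative of $H_t$ is $-\Delta V_t-|B_t|^2V_t$. Hence
\[
\frac d{dt}\int_{\Sigma_t}H_t^2=-2\|V_t\|^2+\int_{\Sigma_t}(H_t^3-2H_t|B_t|^2)V_t\le-\|V_t\|^2+C .
\]
So $a(t):=1+\|V_t\|^2$ has a finite integral $A$ over $(0,T')$. In particular,
\begin{equation}\label{eq:holder}
|E_t\sd E_s|\le C\sqrt{A|t-s|}.
\end{equation}
We measure the distance of a bounded set $F$ from $E_t$ by
\[
\D(F,t)=\int_{F\sd E_t}|d_t|\,dx=\int_{\R^3}d_t\,(\chi_F-\chi_{E_t})\,dx .
\]
Splitting $F\sd E_t$ according to whether $|d_t|\le\sqrt{\D(F,t)}$, we see that
\begin{equation}\label{eq:L1}
|F\sd E_t|\le C\sqrt{\D(F,t)}\qquad\text{whenever }\D(F,t)\le r^2 .
\end{equation}

\subsection{Iteration lemma}
Say that $F$ is \emph{close to $E_t$} if $F\in\A_r$ and $F=E_t[u]$ with $\|u\|_{C^1}\le\eps_0$. Here $\eps_0=\eps_0(r)\le c_0$ is so small that $\pi_t:\pa F\to\Sigma_t$ is bi-Lipschitz with constant $2$. In this case $\rho_t:=d_t|_{\pa F}=u\circ\pi_t$, the $L^p$ and $W^{1,p}$ norms of $\rho_t$ and $u$ are comparable, and
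\begin{equation}\label{eq:equiv}
c\|\rho_t\|^2\le\D(F,t)\le C\|\rho_t\|^2 .
\end{equation}

\begin{lemma}\label{lem:stab}
If $t\in(0,T']$ and $F$ is close to $E_t$, then
\[
\pa_t\D(F,t)+\int_{\pa F}H_F\,\Delta\rho_t\le-\tfrac12\|\Delta\rho_t\|^2+Ca(t)\,\D(F,t).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_t$. Since $d_t=0$ on $\Sigma_t$ and $\pa_td_t=-V_t\circ\pi_t$ in $\Nb_r(\Sigma_t)$,
\begin{equation}\label{eq:s1}
\pa_t\D(F,t)=-\int_{\Sigma_t}V_t\,(u+q(u))\le-\int_{\Sigma_t}V_tu+C\|V_t\|\,\|u\|\,\|u\|_{L^\infty}.
\end{equation}
On $\pa F$ we have $\Delta\rho=\Delta_{\R^3}d_t-D^2d_t[\nu_F,\nu_F]-H_F\,\nu_F\cdot Dd_t$. Moreover $\Delta_{\R^3}d_t=H_t\circ\pi_t+O(|\rho|)$, $D^2d_t\,Dd_t=0$ and $|\nu_F-Dd_t|\le2|\nabla\rho|$. Therefore
\begin{equation}\label{eq:s2}
H_F=H_t\circ\pi_t-\Delta\rho+O(|\rho|+|\nabla\rho|).
\end{equation}
We integrate by parts on $\pa F$ and pull back to $\Sigma_t$. By \eqref{eq:metric} the two metrics differ by $O(|u|+|\nabla u|)$, so
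\begin{equation}\label{eq:s3}
\begin{split}
\int_{\pa F}(H_t\circ\pi_t)\Delta\rho&\le-\int_{\Sigma_t}\nabla H_t\cdot\nabla u+C\int_{\Sigma_t}|\nabla H_t|\,(|u|+|\nabla u|)^2\\
&\le\int_{\Sigma_t}V_tu+C\|\nabla H_t\|\,\|u\|_{W^{1,4}}^2 .
\end{split}
\end{equation}
Here $\|\nabla H_t\|^2=-\int H_tV_t\le Ca(t)^{1/2}$. When we combine \eqref{eq:s1}--\eqref{eq:s3}, the terms $\int V_tu$ cancel. By \eqref{eq:GN} on $\pa F$, the left-hand side in the statement is then at most
\[
-\|\Delta\rho\|^2+Ca(t)^{1/4}\|\rho\|^{1/2}\|\rho\|_{H^2}^{3/2}+Ca(t)^{1/2}\|\rho\|\,\|\rho\|_{H^2}.
\]
The claim follows from $\|\rho\|_{H^2}\le\|\rho\|+\|\Delta\rho\|$, Young's inequality and \eqref{eq:equiv}.
\end{proof}

\begin{lemma}\label{lem:iter}
Let $\delta\le\delta_1(r)$, $h\le h_0(r,K,\delta)$, and $I=[t_0,t_1]\subset[0,T']$ with $t_1=t_0+h$. Suppose that $F\in\A_{r,K}$ is close to $E_t$ for every $t\in I$, and let $G$ solve \eqref{eq:step} with $E=F$. Then, with $C_2=C_2(r,K,A)$ and $a_I=\int_Ia\,dt$,
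\[
\D(G,t_1)+h\le(1+C_2a_I)\big(\D(F,t_0)+h\big).
\]
\end{lemma}

\begin{proof}
Let $\psi$, $w$ and $v$ be the functions on $\pa F$ given by Lemma \ref{lem:EL}, so that $G=F[\psi]$. Since $\pa_t\rho_t=-V_t\circ\pi_t$, for $s,t\in I$ we have
\begin{equation}\label{eq:time}
\|\rho_t-\rho_s\|\le C\int_Ia^{1/2}\le C\min\{a_I,\sqrt{Ah}\}.
\end{equation}
By \eqref{eq:equiv}, this gives $\D(F,t)\le C(\D(F,t_0)+Ah)$ on $I$.

The function $d_{t_1}$ is $1$-Lipschitz. Integrating along the fibres of $\pa F$, and using \eqref{eq:psi}, \eqref{eq:v}, \eqref{eq:time} and $h\le a_I$, we get
\begin{align*}
\D(G,t_1)-\D(F,t_1)=\int_{\R^3}d_{t_1}(\chi_G-\chi_F)&\le h\int_{\pa F}\rho_{t_1}v+C\|\psi\|^2\\
&\le\int_I\int_{\pa F}\rho_t\,v\,dt+C_Kha_I .
\end{align*}
By \eqref{eq:EL} and \eqref{eq:w},
\[
\int_{\pa F}\rho_t\,v=\int_{\pa F}w\,\Delta\rho_t\le\int_{\pa F}H_F\Delta\rho_t+\tfrac12\|\Delta\rho_t\|^2+C_Kh .
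\]
We add $\D(F,t_1)-\D(F,t_0)=\int_I\pa_t\D(F,t)\,dt$ and apply Lemma \ref{lem:stab}. This yields
\[
\D(G,t_1)-\D(F,t_0)\le C\int_Ia(t)\D(F,t)\,dt+C_Kha_I\le C_2a_I\big(\D(F,t_0)+h\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:short} and \ref{thm:long}}

\begin{proof}[Proof of Theorem \ref{thm:long}]
The constants are chosen in the following order. We have already fixed $r$. Put
\[
\delta(T)=\delta_1(r),\qquad K=\W(E_0)+C_1(r)\,T' .
\]
Then take $r'=r'(r,K)$ from Proposition \ref{prop:energy}, $C_2$ from Lemma \ref{lem:iter}, and $\eps$ from Lemma \ref{lem:compact} for $r',K,\eps_0$. Fix $\delta<\delta(T)$ and write $F_k=E_k^{h,\delta}$. We claim that, if $h$ is small and $kh\le T'$, then
\begin{equation}\label{eq:ind}
F_k\in\A_{r',K},\qquad\W(F_k)\le\W(E_0)+C_1kh,\qquad\D(F_k,kh)+h\le h\exp\Big(C_2\int_0^{kh}a\,dt\Big).
\end{equation}
This is clear for $k=0$. Suppose it holds for some $k$ with $(k+1)h\le T'$. By \eqref{eq:holder} and \eqref{eq:L1},
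\begin{equation}\label{eq:close}
|F_k\sd E_t|\le C_3\sqrt h\qquad\text{for }t\in[kh,(k+1)h],
\end{equation}
where $C_3=C_3(r,K,A)$ does not depend on $k$. If $C_3\sqrt h\le\eps$, Lemma \ref{lem:compact} shows that $F_k\in\A_{r,K}$ and that $F_k$ is close to $E_t$ for all these $t$. By Proposition \ref{prop:min} the set $F_{k+1}$ exists and is unique. Proposition \ref{prop:energy} gives the first two statements in \eqref{eq:ind} for $k+1$, and Lemma \ref{lem:iter} gives the third. This proves the claim. For $h\le T'-T$, estimate \eqref{eq:close} is \eqref{eq:rate}.

It remains to improve the convergence. Fix $\tau\in[0,T]$, and choose $\sigma_0>0$ so that $|E_t\sd E_\tau|\le\eps/2$ for $|t-\tau|\le\sigma_0$, using \eqref{eq:holder}. For such $t\in[0,T]$ and small $h$, estimate \eqref{eq:rate} and Lemma \ref{lem:compact} give
\[
E^{h,\delta}(t)=E_\tau[u^h(t)],\qquad\|u^h(t)\|_{C^1}\le\eps_0 .
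\]
The surface $\Sigma_\tau$ is of class $C^5$, so its tubular coordinates are of class $C^4$. The uniform $H^4$ bound on the charts of $E^{h,\delta}(t)\in\A_{r,K}$ therefore implies
\[
\|u^h(t)\|_{H^4(\Sigma_\tau)}\le C_0,
\]
with $C_0$ independent of $t$, $h$ and $\delta$. By \eqref{eq:rate}, the functions $u^h(t)$ converge in $L^1(\Sigma_\tau)$, uniformly in $t$, to a function $u(t)$ with $E_t=E_\tau[u(t)]$, and $u(t)$ obeys the same $H^4$ bound. Since $H^4\subset C^{2,\alpha}$ is compact, for each $\theta>0$ we have $\|f\|_{C^{2,\alpha}}\le\theta\|f\|_{H^4}+C_\theta\|f\|_{L^1}$. Hence $u^h(t)\to u(t)$ in $C^{2,\alpha}(\Sigma_\tau)$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
By \cite{EMS} there is a classical solution on some interval $[0,T_0)$. Apply the preceding proof with any $T\in(0,T_0)$, with $\tau=0$ and with $\sigma_0\le T$, and put $\delta_0=\delta(T)$. The constants $\sigma_0$ and $C_0$ found there do not depend on $\delta$. The classical solution is unique, since by Theorem \ref{thm:long} any two of them are limits of the same discrete flow.
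\end{proof}

\end{document}
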